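\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\LF{LFie}
\DeclareMathOperator\EF{EFie}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\vac{{\boldsymbol{1}}}
\def\ii{\mathrm{i}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\io{\iota}
\def\ph{\varphi}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
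\def\om{\omega}
\def\ze{\zeta}
\def\d{\partial}

\begin{document}

\title[Borcherds identity for arbitrary automorphisms]{The Borcherds identity for modules twisted by an arbitrary automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Borcherds identity for twisted logarithmic modules of a vertex algebra with no assumption on the automorphism. The known versions require it to be locally finite, as they are stated through its Jordan decomposition; we use a residue of its resolvent instead. We also determine exactly which modules the identity characterizes. We construct irreducible twisted modules for automorphisms that are not locally finite, including a lift of a H\'enon map to the $\beta\gamma$ system. For $C_2$-cofinite vertex operator algebras, we show that a faithful twisted module forces local finiteness.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

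Twisted modules of a \emph{vertex algebra} \cite{Bo} were first defined for automorphisms of finite order \cite{Le,FLM,FFR,D}, with the \emph{Borcherds} (or Jacobi) \emph{identity} as their main axiom. Y.-Z.~Huang \cite{H1} admitted infinite-order automorphisms of a vertex operator algebra by allowing logarithms in the fields. B.~Bakalov \cite{Ba} then gave a definition that makes sense for every automorphism $\ph$ of every vertex algebra $V$: the fields are local, their monodromy is $\ph$, and the state-field correspondence respects all $n$-th products.

The main theorem of \cite{Ba} (Theorem 5.2 there) is a Borcherds identity for these modules, but only for \emph{locally finite} $\ph$. This hypothesis is needed even to state it, because the identity involves the Jordan decomposition $\ph=\si e^{-2\pi\ii\N}$. The variant in \cite[Remark 5.4]{Ba}, which is used in \cite{BS}, still requires $\ph$ to be locally finite on one of the two vectors. The later versions known to us have a similar restriction. Those of \cite{HY,H2} concern automorphisms that preserve finite-dimensional weight spaces. The identity for logarithmic vertex algebras \cite{BV} recovers the case of a locally nilpotent $\N$. Following a proposal of \cite{FL}, T.~Iwane \cite{I} recently obtained a Borcherds identity for modules twisted by a possibly irregular connection; there the symmetry comes from an algebraic group, so it is again locally finite.

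Here we remove the hypothesis. Let $a_{[m]}$ be the coefficient of $z^{-m-1}(\log z)^0$ in the twisted field $Y(a,z)$. We prove that in every $\ph$-twisted module
\begin{align*}
\sum_{i=0}^\infty(-1)^i&\binom ni\Bigl(a_{[m+n-i]}b_{[k+i]}v-(-1)^n\,b_{[k+n-i]}a_{[m+i]}v\Bigr)\\
&=\sum_{j=0}^\infty\Res_{s=m}\binom sj\Bigl(\Bigl(\frac{2\pi\ii}{e^{2\pi\ii s}\ph-1}\,a\Bigr)_{(n+j)}b\Bigr)_{[m+k-j]}v
\end{align*}
for all $a,b\in V$, $m,k\in\CC$ and $n\in\ZZ$. The resolvent need not exist on $V$. However, when it is expanded as a geometric series inside the right-hand side, the series sums to a rational function of $e^{2\pi\ii s}$. We also prove a converse, in which the $\ph$-equivariance is a conclusion rather than an assumption. For general $\ph$, the identity describes a class of modules strictly larger than that of \cite{Ba}. We call them \emph{extended} twisted modules, and we work with them throughout.

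The paper is organized as follows. Section \ref{s2} contains the definitions, and Section \ref{s3} gives a meaning to the resolvent.

In Section \ref{s4}, we prove our main results: the Borcherds identity (Theorem \ref{tmain}) and its converse (Theorem \ref{tconv}).

In Section \ref{s5}, we construct extended twisted modules for all automorphisms that agree with an inner one up to terms of higher charge (Theorem \ref{texist}).

Section \ref{s6} is devoted to examples and to the limits of the theory. A lift of a H\'enon map to the $\be\ga$ system has an irreducible twisted module, in the exact sense of \cite{Ba}, for which no operator $\N$ exists. For a $C_2$-cofinite vertex operator algebra, on the other hand, $\ph$ is locally finite modulo the annihilator of any twisted module. Finally, a lattice isometry of infinite order admits no nonzero solution of our identity. Such isometries are studied in \cite{BS} by means of fields that are power series in the logarithm, which we do not treat.

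We work over $\CC$, and write $\ZZ_+=\{0,1,2,\dots\}$, $z_{12}=z_1-z_2$ and $x^{(r)}=x^r/r!$. Both $x^{(r)}$ and $\binom xr$ are zero for $r<0$.

\section{Preliminaries on twisted modules}\label{s2}

In this section, we recall the definitions of \cite{Ba} and relax two uniformity requirements in them. For vertex algebras we follow the notation of \cite{K}.

\subsection{Logarithmic fields}

Let $z$ and $\ze$ be independent formal variables, with $\ze$ playing the role of $\log z$. For a vector space $W$, let $W\{\!\{z\}\!\}$ be the space of formal sums
\begin{equation*}
\sum_{\ga\in\CC}w_\ga(\ze)z^\ga\,,\qquad w_\ga(\ze)\in W[\ze]\,,
\end{equation*}
which for every real $C$ have only finitely many nonzero terms with $\re\ga\le C$. The derivative $D_z=\d_z+z^{-1}\d_\ze$ and the \emph{monodromy} $M=e^{2\pi\ii zD_z}$ are commuting operators, given by
\begin{equation}\label{DM}
\begin{split}
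D_z^{(r)}\bigl(w(\ze)z^\ga\bigr)&=z^{\ga-r}\binom{\ga+\d_\ze}{r}w(\ze)\,,\\
M\bigl(w(\ze)z^\ga\bigr)&=e^{2\pi\ii\ga}\,w(\ze+2\pi\ii)z^\ga\,.
\end{split}
\end{equation}

\begin{definition}
An \emph{extended logarithmic field} on $W$ is a linear map $a(z)\colon W\to W\{\!\{z\}\!\}$. The space of such fields is denoted $\EF(W)$.
\end{definition}

The space $\LF(W)$ of \emph{logarithmic fields} from \cite{Ba} consists of those $a(z)\in\EF(W)$ whose exponents $\ga$ lie in finitely many cosets of $\ZZ$.

\subsection{Locality and $n$-th products}

For $a,b\in\EF(W)$ and $v\in W$, the series $a(z_1)b(z_2)v$ is a formal sum of monomials $z_1^\ga z_2^\de$ with coefficients in $W[\ze_1,\ze_2]$. We write $[\,\cdot\,]_d$ for the part of \emph{degree} $\ga+\de=d$.

\begin{definition}
The pair $a,b$ is \emph{degreewise local} if for every $v\in W$ and $d\in\CC$ there is $N\in\ZZ_+$ such that
\begin{equation}\label{loc}
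z_{12}^N\,[a(z_1)b(z_2)v]_d=z_{12}^N\,[b(z_2)a(z_1)v]_d\,.
\end{equation}
It is \emph{local} (of order $N$) if the same $N$ works for all $v$ and $d$.
\end{definition}

The common value of the two sides of \eqref{loc} is a \emph{finite} sum
\begin{equation}\label{F}
F=\sum_\ga F_\ga(\ze_1,\ze_2)\,z_1^\ga z_2^{d+N-\ga}\,.
\end{equation}
Indeed, the right-hand side of \eqref{loc} shows that $\re\ga$ is bounded below. Hence the exponents of $z_2$ have real parts bounded above, and the left-hand side contains only finitely many such exponents.

The \emph{$n$-th product} $(a_{(n)}b)(z)v$ is defined as the formal sum, over all $d$, of the terms $D_{z_1}^{(N-1-n)}F$ evaluated at $z_1=z_2=z$, $\ze_1=\ze_2=\ze$. By the Leibniz rule, these terms do not change when $N$ is increased. By \eqref{DM}, the coefficient of $z^{d+n+1}$ in $(a_{(n)}b)(z)v$ is
\begin{equation}\label{nprod}
\sum_\ga\Bigl(\binom{\ga+\d_{\ze_1}}{N-1-n}F_\ga\Bigr)(\ze,\ze)\,.
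\end{equation}
For local logarithmic fields this is the $n$-th product of \cite{Ba}.

\begin{lemma}\label{lmon}
If \eqref{loc} holds for the pair\/ $(a,b)$, then it holds with the same\/ $v,d,N$ for\/ $(\d_\ze a,b)$, $(a,\d_\ze b)$, and\/ $(M^la,M^{l'}b)$ for all\/ $l,l'\in\ZZ$. Moreover, for degreewise local\/ $a,b$,
\begin{equation*}
M(a_{(n)}b)=(Ma)_{(n)}(Mb)\,,\qquad \d_\ze(a_{(n)}b)=(\d_\ze a)_{(n)}b+a_{(n)}(\d_\ze b)\,.
\end{equation*}
\end{lemma}
\begin{proof}
The operators $M$ and $\d_\ze$, acting in either variable, preserve the degree and commute with multiplication by $z_{12}$. So we may apply them to \eqref{loc}. The two formulas then follow from \eqref{nprod}.
\end{proof}

\subsection{Twisted modules}

For the rest of the paper, $\ph$ is an automorphism of a vertex algebra $V$, that is, a linear bijection preserving all products $a_{(n)}b$. It is not required to preserve a grading or a conformal vector.

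\begin{definition}\label{dmod}
An \emph{extended $\ph$-twisted $V$-module} is a vector space $W$ with a linear map $Y\colon V\to\EF(W)$ such that $Y(\vac,z)=I$, any two fields in $Y(V)$ are degreewise local, and
\begin{align}
Y(\ph a,z)&=MY(a,z)\,,\label{equiv}\\
Y(a_{(n)}b,z)&=Y(a,z)_{(n)}Y(b,z)\label{nid}
\end{align}
for all $a,b\in V$, $n\in\ZZ$. It is \emph{local} if any two fields in $Y(V)$ are local. A \emph{submodule} is a subspace invariant under all coefficients of the fields.
\end{definition}

A \emph{$\ph$-twisted $V$-module} in the sense of \cite[Definition 4.1]{Ba} is the same as a local extended module with $Y(V)\subset\LF(W)$.

\begin{lemma}\label{lker}
In an extended\/ $\ph$-twisted module, $\ker Y$ is an ideal of\/ $V$ invariant under\/ $\ph^{\pm1}$. If\/ $Y(a,z)$ and\/ $Y(b,z)$ are local of order\/ $N$, then
\begin{equation*}
(\ph^la)_{(n)}(\ph^{l'}b)\in\ker Y\,,\qquad n\ge N\,,\;\;l,l'\in\ZZ\,.
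\end{equation*}
\end{lemma}
\begin{proof}
Both claims follow from \eqref{equiv}, \eqref{nid} and Lemma \ref{lmon}, since \eqref{nprod} vanishes for $n\ge N$.
\end{proof}

In particular, if $V$ is simple and $W\ne0$, then $W$ is \emph{faithful}: $\ker Y=0$.

\section{The resolvent of an automorphism}\label{s3}

In this section, we explain how to use the symbol
\begin{equation*}
R(s)=\frac{2\pi\ii}{e^{2\pi\ii s}\ph-1}\,,
\end{equation*}
which in general is not an operator on $V$.

\begin{definition}\label{drat}
A linear map $\La\colon V\to U$ is \emph{rational at} $a\in V$ if there are polynomials $P_\al\in U[t]$, $\al\in\CC/\ZZ$, almost all zero, such that
\begin{equation}\label{exppol}
\La(\ph^la)=\sum_{\al\in\CC/\ZZ}e^{-2\pi\ii\al l}P_\al(2\pi\ii l)\,,\qquad l\in\ZZ_+\,.
\end{equation}
In this case, $\La(R(s)a)$ denotes the meromorphic continuation of
\begin{equation*}
-2\pi\ii\sum_{l=0}^\infty e^{2\pi\ii ls}\La(\ph^la)\,,\qquad\im s\gg0\,.
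\end{equation*}
\end{definition}

By partial fractions, \eqref{exppol} says exactly that $\sum_l\La(\ph^la)x^l$ is an element of $U\otimes\CC(x)$ vanishing at $x=\infty$, and the $P_\al$ are unique. Everything takes place in a finite-dimensional subspace of $U$. Summing the geometric series gives
\begin{equation}\label{Rsum}
\La(R(s)a)=\sum_{\al\in\CC/\ZZ}P_\al(\d_s)\,\frac{2\pi\ii}{e^{2\pi\ii(s-\al)}-1}\,.
\end{equation}

\begin{lemma}\label{lres}
Let\/ $\La$ be rational at\/ $a$, let\/ $m\in\al$, and let\/ $f(s)$ be a formal power series in\/ $s-m$. Then
\begin{equation}\label{res1}
\Res_{s=m}f(s)\La(R(s)a)=f(m-\d_t)P_\al(t)\big|_{t=0}\,.
\end{equation}
Moreover, $\La$ is rational at\/ $\ph^la$ for all\/ $l\in\ZZ_+$, and
\begin{equation}\label{res2}
\Res_{s=m}\La(R(s)\ph^la)=e^{-2\pi\ii\al l}P_\al(2\pi\ii l)\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Rsum}, the polar part of $\La(R(s)a)$ at $m$ is $P_\al(\d_s)(s-m)^{-1}$. It suffices to check \eqref{res1} for $f=(s-m)^k$ and $P_\al=t^rw$, when both sides equal $(-1)^rr!\,\de_{k,r}w$. Replacing $a$ by $\ph^la$ changes $P_\al(t)$ to $e^{-2\pi\ii\al l}P_\al(t+2\pi\ii l)$, which gives \eqref{res2}.
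\end{proof}

By linearity, the coefficients of $f$ in \eqref{res1} may be polynomials in $\ze_1,\ze_2$.

\begin{example}\label{elf}
Suppose that $\ph$ is \emph{locally finite on} $a$, i.e., the vectors $\ph^la$ span a finite-dimensional space. Write $\ph=\si e^{-2\pi\ii\N}$ on this space, with $\si$ semisimple, $\N$ nilpotent and $\si\N=\N\si$. Let $\pi_\al$ be the projection onto the eigenspace of $\si$ with eigenvalue $e^{-2\pi\ii\al}$. Then every $\La$ is rational at $a$, with $P_\al(t)=\La(e^{-t\N}\pi_\al a)$, and
\begin{equation*}
\Res_{s=m}f(s)\La(R(s)a)=\La\bigl(f(m+\N)\pi_\al a\bigr)\,,\qquad m\in\al\,.
\end{equation*}
\end{example}

\section{Borcherds identity for arbitrary automorphisms}\label{s4}

In this section, we prove the Borcherds identity for all extended twisted modules. Then we show that such a module can be recovered from any system of modes that satisfies the identity.

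\subsection{Modes}

Let $W$ be an extended $\ph$-twisted $V$-module.

\begin{definition}
The \emph{modes} $a_{[m]}\in\End(W)$ of a vector $a\in V$ are given by
\begin{equation*}
Y(a,z)\big|_{\ze=0}=\sum_{m\in\CC}a_{[m]}\,z^{-m-1}\,.
\end{equation*}
\end{definition}

If $P(\ze)$ is the coefficient of $z^{-m-1}$ in $Y(a,z)v$, then \eqref{equiv} gives
\begin{equation}\label{modes}
(\ph^la)_{[m]}v=e^{-2\pi\ii ml}P(2\pi\ii l)\,,\qquad l\in\ZZ\,.
\end{equation}
Therefore the modes determine $Y$. In the situation of Example \ref{elf}, $a_{[m]}$ is the mode denoted $(\pi_\al a)_{(m+\N)}$ in \cite{Ba}, where $\al=m+\ZZ$.

\subsection{Borcherds identity}

The following is the main result of the paper.

\begin{theorem}\label{tmain}
Let\/ $\ph$ be any automorphism of a vertex algebra\/ $V$, and let\/ $W$ be a\/ $\ph$-twisted\/ $V$-module or, more generally, an extended one. Then for all\/ $b\in V$, $v\in W$, $n\in\ZZ$, $p\in\CC$, the map\/ $c\mapsto(c_{(n)}b)_{[p]}v$ is rational at every\/ $a\in V$. For all\/ $a,b\in V$, $v\in W$, $m,k\in\CC$ and\/ $n\in\ZZ$, we have
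\begin{equation}\label{bor}
\begin{split}
\sum_{i=0}^\infty(-1)^i&\binom ni\Bigl(a_{[m+n-i]}b_{[k+i]}v-(-1)^n\,b_{[k+n-i]}a_{[m+i]}v\Bigr)\\
&=\sum_{j=0}^\infty\Res_{s=m}\binom sj\bigl((R(s)a)_{(n+j)}b\bigr)_{[m+k-j]}v\,,
\end{split}
\end{equation}
and both sums are finite.
\end{theorem}

We deduce the theorem from a lemma that does not use \eqref{nid}. As usual,
\begin{equation*}
\io_{z_1,z_2}z_{12}^n=\sum_{i\ge0}(-1)^i\binom ni z_1^{n-i}z_2^i\,,\qquad
\io_{z_2,z_1}z_{12}^n=\sum_{i\ge0}(-1)^{n+i}\binom ni z_1^iz_2^{n-i}\,.
\end{equation*}

\begin{lemma}\label{lkey}
Let\/ $Y\colon V\to\EF(W)$ be a linear map satisfying \eqref{equiv}, whose values are pairwise degreewise local. Fix\/ $a,b\in V$, $v\in W$, $d\in\CC$, and let\/ $N$ be as in \eqref{loc} for\/ $Y(a,z),Y(b,z)$. For\/ $c\in V$ and\/ $r\in\ZZ$, let\/ $\La_r(c)\in W[\ze_2]$ be the coefficient of\/ $z_2^{d+r+1}$ in\/ $\bigl(Y(c,z_2)_{(r)}Y(b,z_2)\bigr)v$.

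Then\/ $\La_r$ is rational at\/ $a$, and\/ $\La_r(\ph^la)=0$ for\/ $r\ge N$ and all\/ $l$. If\/ $m+k+n=-d-2$, the coefficient of\/ $z_1^{-m-1}z_2^{-k-1}$ in
\begin{equation}\label{lhs}
\io_{z_1,z_2}z_{12}^n\,Y(a,z_1)Y(b,z_2)v-\io_{z_2,z_1}z_{12}^n\,Y(b,z_2)Y(a,z_1)v
\end{equation}
is equal to
\begin{equation}\label{rhs}
\sum_{j=0}^\infty\Res_{s=m}\binom sj e^{(m-s)(\ze_1-\ze_2)}\La_{n+j}(R(s)a)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be the finite sum \eqref{F}. We treat \eqref{lhs} as in \cite{Ba}. Its part of degree $d+n$ equals
\begin{equation*}
F\cdot(\io_{z_1,z_2}-\io_{z_2,z_1})z_{12}^{n-N}
=F\sum_{i\in\ZZ}\binom{i}{N-1-n}z_1^{-i-1}z_2^{i-N+1+n}\,,
\end{equation*}
which is zero if $n\ge N$. Hence, the coefficient of $z_1^{-m-1}z_2^{-k-1}$ in \eqref{lhs} is
\begin{equation}\label{common}
\sum_{\ga\in-m+\ZZ}\binom{m+\ga}{N-1-n}F_\ga(\ze_1,\ze_2)\,.
\end{equation}

By \eqref{equiv} and Lemma \ref{lmon}, replacing $a$ by $\ph^la$ keeps $N$ and applies $M^l$ to $F$ in the first variable. So \eqref{nprod} gives
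\begin{equation}\label{orbit}
\La_r(\ph^la)=\sum_\ga e^{2\pi\ii\ga l}\Bigl(\binom{\ga+\d_{\ze_1}}{N-1-r}F_\ga\Bigr)(\ze_2+2\pi\ii l,\ze_2)\,.
\end{equation}
This vanishes for $r\ge N$. Since the sum is finite, it has the form \eqref{exppol} with
\begin{equation*}
P_\al(t)=\sum_{\ga\in-\al}\Bigl(\binom{\ga+\d_{\ze_1}}{N-1-r}F_\ga\Bigr)(\ze_2+t,\ze_2)\,.
\end{equation*}
Now apply \eqref{res1} with $r=n+j$ and $f(s)=\binom sj e^{(m-s)(\ze_1-\ze_2)}$. We have
\begin{equation*}
f(m-\d_t)=\binom{m-\d_t}{j}e^{(\ze_1-\ze_2)\d_t}\,,
\end{equation*}
so by Taylor's formula \eqref{rhs} equals
\begin{equation*}
\sum_{\ga\in-m+\ZZ}\;\sum_{j=0}^{N-1-n}\binom{m-\d_{\ze_1}}{j}\binom{\ga+\d_{\ze_1}}{N-1-n-j}F_\ga(\ze_1,\ze_2)\,.
\end{equation*}
By Vandermonde's identity the derivatives cancel, and we obtain \eqref{common}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
By \eqref{nid}, the value of $\La_r(c)$ at $\ze_2=0$ is $(c_{(r)}b)_{[-d-2-r]}v$. As $d$ is arbitrary, Lemma \ref{lkey} proves the rationality. Take $d=-m-k-n-2$ and set $\ze_1=\ze_2=0$. Then the coefficient of $z_1^{-m-1}z_2^{-k-1}$ in \eqref{lhs} is the left-hand side of \eqref{bor}, while \eqref{rhs} is the right-hand side. The first sum is finite because $Y(a,z)v$ and $Y(b,z)v$ lie in $W\{\!\{z\}\!\}$. In the second, only $j<N-n$ contribute.
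\end{proof}

Keeping $\ze_1$ and $\ze_2$ in Lemma \ref{lkey}, we get the identity for the fields themselves. Near $s=m$, we read $z_i^s$ as $z_i^me^{(s-m)\ze_i}$, and we apply Definition \ref{drat} to the coefficient of each power of $z_2$.

\begin{proposition}\label{pfield}
In every extended\/ $\ph$-twisted module, for all\/ $a,b\in V$, $v\in W$ and\/ $n\in\ZZ$, the series \eqref{lhs} is equal to
\begin{equation*}
\sum_{m\in\CC}\sum_{j=0}^\infty\Res_{s=m}\binom sj z_1^{-s-1}z_2^{s-j}\,Y\bigl((R(s)a)_{(n+j)}b,z_2\bigr)v\,.
\end{equation*}
\end{proposition}
\begin{proof}
By \eqref{nid}, the coefficient of $z_1^{-m-1}z_2^{-k-1}$ in this sum is \eqref{rhs}.
\end{proof}

The case $n=0$ of \eqref{bor} is a \emph{commutator formula} for all $a,b\in V$:
\begin{equation*}
\bigl[a_{[m]},b_{[k]}\bigr]v=\sum_{j=0}^\infty\Res_{s=m}\binom sj\bigl((R(s)a)_{(j)}b\bigr)_{[m+k-j]}v\,.
\end{equation*}

\begin{remark}
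If $\ph$ is locally finite on $a$, then by Example \ref{elf} the residue replaces $\binom sjR(s)a$ with $\binom{m+\N}{j}\pi_\al a$. We recover Theorem 5.2, Proposition 5.3 and Remark 5.4 of \cite{Ba}. If $\ph^r=1$ and $m\in\frac1r\ZZ$, then $\pi_\al=\frac1r\sum_{l=0}^{r-1}e^{2\pi\ii ml}\ph^l$ is the average familiar from the twisted Jacobi identity of \cite{FLM}. In general, the $j$-th term on the right of \eqref{bor} is a finite linear combination of the vectors $((\ph^la)_{(n+j)}b)_{[m+k-j]}v$, with coefficients that may depend on $v$.
\end{remark}

\subsection{The converse}

Next, we extend \cite[Proposition 5.5]{Ba} to all automorphisms.

\begin{theorem}\label{tconv}
Let\/ $W$ be a vector space. A family of linear maps\/ $V\to\End(W)$, $a\mapsto a_{[m]}$ $(m\in\CC)$, is the family of modes of an extended\/ $\ph$-twisted module, necessarily unique, if and only if the following hold for all\/ $a,b\in V$, $v\in W$ and\/ $p\in\CC$.
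\begin{enumerate}
\item[(i)] $\vac_{[m]}=\de_{m,-1}I$.
\item[(ii)] For each real\/ $C$, there are only finitely many\/ $m$ with\/ $\re m\ge C$ such that\/ $(\ph^la)_{[m]}v\ne0$ for some\/ $l\in\ZZ_+$.
\item[(iii)] There is\/ $N\in\ZZ_+$ such that\/ $((\ph^la)_{(n)}(\ph^{l'}b))_{[p-n]}v=0$ for all\/ $n\ge N$ and\/ $l,l'\in\ZZ_+$.
\item[(iv)] The maps\/ $c\mapsto(c_{(n)}b)_{[p]}v$, $n\in\ZZ$, are rational at\/ $a$, and the Borcherds identity \eqref{bor} holds for all\/ $m,k,n$.
\end{enumerate}
The module is local if and only if\/ $N$ in\/ {\rm(iii)} can be chosen independently of\/ $v$ and\/ $p$.
\end{theorem}
\begin{proof}
In an extended module, (i) is clear, and (ii) and uniqueness follow from \eqref{modes}. By Lemma \ref{lmon} and \eqref{nid}, condition (iii) holds with the $N$ of \eqref{loc} for $d=-p-2$. Condition (iv) is Theorem \ref{tmain}. Conversely, assume (i)--(iv).

We first construct the fields. Fix $a,m,v$. The map $\La(c)=c_{[m]}v=(c_{(-1)}\vac)_{[m]}v$ is rational at $a$; let $P_\al$ be as in \eqref{exppol}. Take $m'\notin m+\ZZ$, and apply \eqref{bor} to the vectors $\ph^la$ and $\vac$, with $(m',m-m',-1)$ in place of $(m,k,n)$. The left-hand side is zero by (i). On the right only $j=0$ contributes, so $\Res_{s=m'}\La(R(s)\ph^la)=0$ for all $l\in\ZZ_+$. By \eqref{res2}, $P_\al=0$ for $\al\ne m+\ZZ$. Thus there is a unique polynomial $P_{a,m,v}\in W[\ze]$ with
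\begin{equation*}
(\ph^la)_{[m]}v=e^{-2\pi\ii ml}P_{a,m,v}(2\pi\ii l)\,,\qquad l\in\ZZ_+\,.
\end{equation*}
Put $Y(a,z)v=\sum_mP_{a,m,v}(\ze)z^{-m-1}$. This lies in $W\{\!\{z\}\!\}$ by (ii). The uniqueness of the polynomials shows that it is bilinear in $a$ and $v$, that $Y(\vac,z)=I$, and that \eqref{equiv} holds. The modes of $Y$ are the given ones.

Now fix $a,b,v,p$, take $N$ from (iii), and let $d=-p-2$. For $m+k+N=p$, let $Q(\ze_1,\ze_2)$ be the coefficient of $z_1^{-m-1}z_2^{-k-1}$ in $z_{12}^N[Y(a,z_1),Y(b,z_2)]v$. By \eqref{equiv},
\begin{equation*}
e^{-2\pi\ii(ml+kl')}\,Q(2\pi\ii l,2\pi\ii l')
\end{equation*}
is the left-hand side of \eqref{bor} for the vectors $\ph^la$, $\ph^{l'}b$ and $n=N$. For $l,l'\in\ZZ_+$, the right-hand side is zero by (iii). Hence the polynomial $Q$ vanishes, and \eqref{loc} holds with this $N$. This proves degreewise locality, and also the last assertion of the theorem.

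It remains to prove \eqref{nid}. With $\La_r$ as in Lemma \ref{lkey}, let
\begin{equation*}
E_r(c)=(c_{(r)}b)_{[p-r]}v-\La_r(c)\big|_{\ze_2=0}\,.
\end{equation*}
Then $E_r$ is rational at $a$, and $E_r(\ph^la)=0$ for $r\ge N$, $l\in\ZZ_+$. Comparing \eqref{bor} with Lemma \ref{lkey} for $k=p-m-n$, we find
\begin{equation*}
\sum_{j=0}^\infty\Res_{s=m}\binom sjE_{n+j}(R(s)\ph^la)=0\,,\qquad m\in\CC\,,\;n\in\ZZ\,,\;l\in\ZZ_+\,.
\end{equation*}
Suppose that $E_r(\ph^la)=0$ for all $r>n$ and $l\in\ZZ_+$. Then only the term $j=0$ remains, and \eqref{res2}, \eqref{exppol} give $E_n(\ph^la)=0$ for all $l\in\ZZ_+$. By descending induction, $E_n(a)=0$ for all $n$. So the two sides of \eqref{nid} agree at $\ze=0$. Applying this to $\ph^la$, $\ph^lb$ and using Lemma \ref{lmon}, we see that they agree at $\ze=2\pi\ii l$ for all $l\in\ZZ_+$. On each vector their coefficients are polynomials in $\ze$, so they are equal.
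\end{proof}

\section{Construction of twisted modules}\label{s5}

In this section, we obtain twisted modules from untwisted ones by an infinite sequence of gauge transformations. We combine H.~Li's $\De$-operator \cite{Li1}, in its logarithmic form \cite{AM,H1}, and his pseudo-derivations \cite{Li2} with an order-by-order normalization of Poincar\'e--Dulac type. Gauge transformations with values in an algebraic group are studied in \cite{I}.

\subsection{Existence theorem}

Let $V=\bigoplus_{n\in\ZZ_+}V_n$ be a finitely generated vertex algebra graded by \emph{weights}, so that $\vac\in V_0$ and $\wt(a_{(n)}b)=\wt a+\wt b-n-1$. The spaces $V_n$ may be infinite-dimensional. Let $J,h\in V_1$ satisfy
\begin{equation*}
J_{(0)}J=J_{(0)}h=h_{(0)}J=h_{(0)}h=0\,.
\end{equation*}
Assume that $h_{(0)}$ is locally finite and that $J_{(0)}$ is diagonalizable with integer eigenvalues, called \emph{charges}. Let $V^q$ be the subspace of charge $q$, and set $\psi=e^{2\pi\ii h_{(0)}}$.

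\begin{theorem}\label{texist}
Let\/ $\ph$ be an automorphism of\/ $V$ such that
\begin{equation}\label{charge}
(\ph-\psi)V^q\subset\bigoplus_{q'>q}V^{q'}\,,\qquad q\in\ZZ\,.
\end{equation}
Then every\/ $\ZZ_+$-graded\/ $V$-module\/ $W$ carries a structure\/ $Y$ of an extended\/ $\ph$-twisted module with the same submodules. If\/ $\ph$ preserves the weights, then\/ $Y(a,z)$ and\/ $Y(b,z)$ are local of order\/ $\wt a+\wt b$. If the eigenvalues of\/ $h_{(0)}$ lie in\/ $\frac1r\ZZ$, then so do the exponents of all the fields, and hence\/ $Y(V)\subset\LF(W)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Gauge transformations}

Let $\B$ be the algebra spanned by all $\ze^kz^\ga$ $(k\in\ZZ_+$, $\ga\in\CC)$, and let $\A=\CC[\ze,z^{-1}]\subset\B$. With the derivation $D_z$, both are commutative vertex algebras with an automorphism $M$. The tensor products $V_\A=V\otimes\A\subset V_\B=V\otimes\B$ are vertex algebras, with
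\begin{equation*}
(a\otimes f)_{(n)}(b\otimes f')=\sum_{j\ge0}a_{(n+j)}b\otimes(D_z^{(j)}f)f'\,.
\end{equation*}
We identify $a\in V$ with $a\otimes1$, and extend the untwisted action $Y_W$ by $Y_W(a\otimes f,z)=fY_W(a,z)$. These fields are local. They satisfy the $n$-th product identity by the Leibniz rule, and $Y_W((1\otimes M)x,z)=MY_W(x,z)$.

\begin{lemma}[cf.\ \cite{Li1,AM,H1}]\label{ldelta}
Let\/ $u\in V_1$ be such that\/ $u_{(0)}u=0$ and\/ $u_{(0)}$ is locally finite. Put\/ $z^{u_{(0)}}=z^\mu e^{\ze(u_{(0)}-\mu)}$ on the generalized eigenspace with eigenvalue\/ $\mu$. Then
\begin{equation*}
\De_u=z^{u_{(0)}}\exp\Bigl(\sum_{n\ge1}\frac{(-1)^{n-1}}{n}z^{-n}u_{(n)}\Bigr)
\end{equation*}
is a\/ $\B$-linear automorphism of\/ $V_\B$, and\/ $(1\otimes M)\De_u=\De_u(e^{2\pi\ii u_{(0)}}\otimes M)$.
\end{lemma}
\begin{proof}
The substitution $z^\ga=e^{\ga\ze}$ embeds $\B$ in the algebra $\mathcal O$ of entire functions of $\ze$, with the derivation $e^{-\ze}\d_\ze$. Consider the $\mathcal O$-linear derivation
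\begin{equation*}
(u\otimes\ze)_{(0)}=\ze u_{(0)}+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}z^{-n}u_{(n)}
\end{equation*}
of $V\otimes\mathcal O$. For $n\ge1$, the operators $u_{(n)}$ lower weights and commute with $u_{(0)}$. So every vector of $V$ lies in a finite-dimensional subspace invariant under all $u_{(n)}$, $n\ge0$. Therefore the derivation exponentiates to an automorphism, which is $\De_u$. Both $\De_u$ and its inverse preserve $V_\B$. The last formula follows from \eqref{DM}.
\end{proof}

The derivations $J_{(0)}$ and $h_{(0)}$ commute and preserve the weights. Hence $V_\A$ is the direct sum of the subspaces
\begin{equation}\label{piece}
V_n^{q,\mu}\otimes z^{-i}\CC[\ze]\,,
\end{equation}
where $V_n^{q,\mu}\subset V_n\cap V^q$ is the generalized eigenspace of $h_{(0)}$ with eigenvalue $\mu$. Fix $C\in\ZZ_+$. We say that the elements of \eqref{piece} are \emph{homogeneous}, of \emph{total weight} $n+i$ and \emph{height}
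\begin{equation*}
n+i-\re\mu-Cq\,.
\end{equation*}
Charges add under all products. The total weight and the height of $x_{(k)}y$ are the sums of those of $x$ and $y$, minus $k+1$.

Choose finitely many homogeneous generators of $V$. By \eqref{charge}, we can take $C$ so large that, for each generator $a$, no component of $\ph a$ has greater height than $a$. Then $\ph$ does not raise heights anywhere on $V$.

Let $\widehat V_\A$ be the space of formal sums $\sum_{q\ge q_0}x_q$ with $x_q\in V^q\otimes\A$. All products extend to it, since each charge component of a product is a finite sum. Put $\tau=\psi\otimes M$.

\begin{lemma}\label{lgauge}
There is an\/ $\A$-linear bijection\/ $g$ of\/ $\widehat V_\A$ which fixes\/ $\vac$, preserves all products, and satisfies
\begin{equation*}
g\,(\ph\otimes M)=\tau g\,.
\end{equation*}
The maps\/ $g^{\pm1}$ neither lower charges nor raise heights. If\/ $\ph$ preserves the weights, then\/ $g$ preserves the total weights.
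\end{lemma}
\begin{proof}
We first note that $\tau-1$ maps each subspace \eqref{piece} onto itself. On it, $\tau=e^{2\pi\ii\mu}e^{2\pi\ii X}$ with $X=h_{(0)}-\mu+\d_\ze$ locally nilpotent. If $\mu\notin\ZZ$, then $\tau-1$ is invertible. Otherwise, $\tau-1$ is $X$ times an invertible operator. In that case $X$ is surjective, being conjugate to $\d_\ze$ by $e^{\ze(h_{(0)}-\mu)}$.

We construct operators $\theta_0,\theta_1,\dots$ on $\widehat V_\A$ that preserve the products and do not raise heights, such that $\theta_{k-1}-\tau$ raises charges by at least $k$. Start with $\theta_0=\ph\otimes M$. Given $\theta_{k-1}$, write
\begin{equation*}
\theta_{k-1}=(1+E+\cdots)\tau\,,
\end{equation*}
where $E$ raises charges by exactly $k$ and the omitted terms raise them by more. Then $E$ is a derivation of $V_\A$, so
\begin{equation*}
(EJ)_{(0)}=[E,J_{(0)}]=-kE\,.
\end{equation*}
Thus $E=x_{(0)}$, where $x=-EJ/k$ has charge $k$ and components of height at most $1$. Solve $(\tau-1)w=x$ within the subspaces \eqref{piece} in which $x$ has a nonzero component, and set $g_k=\exp w_{(0)}$. The operators $g_k^{\pm1}$ are $\A$-linear, fix $\vac$, preserve the products, and do not raise heights. Since $\tau w_{(0)}\tau^{-1}=(\tau w)_{(0)}$, we have
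\begin{equation*}
\theta_k:=g_k\theta_{k-1}g_k^{-1}=\bigl(1+(x+w-\tau w)_{(0)}+\cdots\bigr)\tau\,,
\end{equation*}
and $x+w-\tau w=0$. This completes the inductive step.

The product $g=\cdots g_3g_2g_1$ is finite in each charge, and it conjugates $\theta_0$ to $\tau$. If $\ph$ preserves the weights, then by induction every $w$ has total weight $1$, so that $g_k$ and $\theta_k$ preserve the total weights.
\end{proof}

\subsection{Proof of Theorem \ref{texist}}

Let $\De=\De_u$ for $u=h+(C+1)J$. Since $e^{2\pi\ii u_{(0)}}=\psi$, we have $(1\otimes M)\De=\De\tau$. Denoting by $(gx)_q$ the component of charge $q$, we define
\begin{equation}\label{defY}
Y(x,z)=\sum_qY_W\bigl(\De(gx)_q,z\bigr)\,,\qquad x\in V_\A\,.
\end{equation}

Let $x$ have height $e$. The components of $(gx)_q$ have height at most $e$, so $\De(gx)_q$ is a finite sum of terms $b\otimes\ze^kz^\ga$ with
\begin{equation*}
\re\ga-\wt b\ge q-e\,.
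\end{equation*}
Indeed, on \eqref{piece} the factor $z^{u_{(0)}}$ gives $\re\ga-\wt b=\re\mu+(C+1)q-i-n$, and the operators $z^{-j}u_{(j)}$ do not change this difference. Let $v\in W_0\oplus\dots\oplus W_L$. As $W$ has no negative weights,
\begin{equation}\label{est}
Y_W\bigl(\De(gx)_q,z\bigr)v\quad\text{contains only $z^\ga$ with}\quad\re\ga\ge q-e-L\,.
\end{equation}
Hence \eqref{defY} defines an $\A$-linear map $V_\A\to\EF(W)$ with $Y(\vac,z)=I$. Its restriction to $V$ satisfies \eqref{equiv}, because $(g\ph a)_q=\tau(ga)_q$.

Let $a,b\in V$ have heights $e,e'$. For the same reason as in \eqref{est}, the product of the fields
\begin{equation}\label{pair}
Y_W\bigl(\De(ga)_q,z_1\bigr)\,,\qquad Y_W\bigl(\De(gb)_{q'},z_2\bigr)\,,
\end{equation}
taken in either order and applied to $v$, contains only degrees $d$ with $\re d\ge q+q'-e-e'-L$. Since $q$ and $q'$ are bounded below, finitely many pairs $(q,q')$ contribute to a given degree. Each pair \eqref{pair} is local. So $Y(a,z)$ and $Y(b,z)$ are degreewise local, and coefficient by coefficient
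\begin{equation*}
Y(a,z)_{(n)}Y(b,z)=\sum_{q,q'}Y_W\Bigl(\De\bigl(((ga)_q)_{(n)}(gb)_{q'}\bigr),z\Bigr)=Y(a_{(n)}b,z)\,.
\end{equation*}
Thus $W$ is an extended $\ph$-twisted module.

If $\ph$ preserves the weights, then $(ga)_q$ has total weight $\wt a$. Therefore $\De(ga)_q$ involves only vectors of $V$ of weight at most $\wt a$, and all pairs \eqref{pair} are local of order $\wt a+\wt b$. The statement on exponents is clear from the formula for $\De$.

Finally, every submodule for $Y_W$ is a submodule for $Y$. Conversely, let $U$ be a submodule for $Y$, let $v\in U$, and let $b\in V$ be homogeneous. Denote by $x\in V_\A$ the sum of the components of $g^{-1}b$ of charge at most $q_1$. The coefficients of $Y(x,z)v$ lie in $U$. The components of $gx-b$ have charge greater than $q_1$ and height at most that of $b$. By \eqref{est}, any given coefficient of $Y_W(\De b,z)v$ agrees with that of $Y(x,z)v$ once $q_1$ is large, so it lies in $U$. The vectors $\De b$ generate $V_\B$ over $\B$. Hence $U$ is a submodule for $Y_W$.\qed

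\section{Twisted modules of $\beta\gamma$, $C_2$-cofinite and lattice vertex algebras}\label{s6}

In this section, we exhibit twisted modules that are not covered by the identity of \cite{Ba}. We then describe two situations in which such modules cannot occur.

\subsection{The $\beta\gamma$ system}

Let $V$ be the $\be\ga$ system of rank $r$ (see \cite{K}). It has generators $x_1,\dots,x_r$ of weight $0$ and $y_1,\dots,y_r$ of weight $1$. As a vector space, it is the polynomial algebra in $T^nx_i$, $T^ny_i$ $(n\in\ZZ_+)$, where $T$ is the translation operator, and
\begin{equation}\label{bg}
(y_i)_{(n)}=n!\,\frac{\d}{\d(T^nx_i)}\,,\qquad (x_i)_{(n)}=-n!\,\frac{\d}{\d(T^ny_i)}\,,\qquad n\in\ZZ_+\,.
\end{equation}
In particular, $V$ is an irreducible module over itself, and $V_0=\CC[x_1,\dots,x_r]$. Under the $0$-th product, the vectors $x_iy_j$ span the Lie algebra $\mathfrak{gl}_r$. It acts on the $x_i$ by the standard representation and on the $y_i$ by the dual one. We take $J=\sum_ix_iy_i$, so that $x_i$ has charge $1$ and $y_i$ has charge $-1$.

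\begin{proposition}\label{pbg}
Let\/ $\ph$ be a weight-preserving automorphism of\/ $V$, and suppose that the polynomial automorphism of\/ $\CC^r$ defined by\/ $\ph|_{V_0}$ has a fixed point. Then\/ $V$ has an irreducible local extended\/ $\ph$-twisted module. If the eigenvalues of the derivative at the fixed point are roots of unity, then\/ $V$ has an irreducible\/ $\ph$-twisted module.
\end{proposition}
\begin{proof}
After conjugating $\ph$ by an automorphism $x_i\mapsto x_i+c_i\vac$, $y_i\mapsto y_i$, we may assume that the fixed point is $0$. Then, modulo higher charges,
\begin{equation*}
\ph x_i\equiv\sum_jS_{ji}x_j\,,\qquad\ph y_i\equiv\sum_jS'_{ji}y_j
\end{equation*}
for some matrices $S,S'$. The charge $0$ part of $(\ph y_i)_{(0)}(\ph x_j)=\de_{i,j}\vac$ shows that $S'$ is the inverse transpose of $S$. Choose $h\in\mathfrak{gl}_r$ with $e^{2\pi\ii h}=S$, having rational eigenvalues if those of $S$ are roots of unity. Then \eqref{charge} holds on the generators, hence on $V$. Apply Theorem \ref{texist} to $W=V$.
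\end{proof}

Now let $r=2$, and let $f$ be a homogeneous polynomial of degree at least $2$ in the variables $T^nx_2$. The derivation $(fy_1)_{(0)}$ raises charges and kills $x_2$ and $y_1$. It sends $x_1$ to $f$, and $y_2$ into the subalgebra generated by $x_2$ and $y_1$. Hence it is locally nilpotent. Let $\psi$ be the automorphism exchanging the indices $1$ and $2$, and put
\begin{equation*}
\ph_f=\exp\bigl((fy_1)_{(0)}\bigr)\,\psi\,,\qquad\text{so that}\quad\ph_fx_1=x_2\,,\quad\ph_fx_2=x_1+f\,.
\end{equation*}
We have $\psi=e^{2\pi\ii h_{(0)}}$ for some $h\in\mathfrak{gl}_2$ with eigenvalues $0$ and $\frac12$. Theorem \ref{texist} gives an irreducible extended $\ph_f$-twisted module $W_f$ with exponents in $\frac12\ZZ$. It is faithful, because $V$ is simple.

For $f=x_2^2$, we obtain a lift of the H\'enon map $(x_1,x_2)\mapsto(x_2,x_1+x_2^2)$. The properties of this map used in the next proof are of a kind well known in polynomial dynamics (cf.\ \cite{FM}); we check them directly.

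\begin{proposition}\label{phenon}
Let\/ $f=x_2^2$ and\/ $\ph=\ph_f$. Then\/ $W_f$ is an irreducible\/ $\ph$-twisted module in the sense of \cite{Ba}. The automorphism\/ $\ph$ is locally finite on none of the generators\/ $x_i,y_i$. Moreover, no linear operator\/ $\N$ on\/ $V$ satisfies\/ $Y(\N a,z)=-\d_\ze Y(a,z)$ for all\/ $a\in V$.
\end{proposition}
\begin{proof}
The first claim holds because $\ph$ preserves the weights. The polynomials $t_l=\ph^lx_2$ $(l\in\ZZ)$ satisfy $t_{-1}=x_1$ and
\begin{equation}\label{rec}
t_{l+1}-t_{l-1}=t_l^2\,.
\end{equation}
Hence $\deg t_l=\deg t_{-l-1}=2^l$ for $l\ge0$, and $\ph$ is not locally finite on $x_1,x_2$. The operators $(\ph^ly_i)_{(0)}$ act on $V_0$ as the partial derivatives in the coordinates $t_{l-1},t_l$, whose Jacobian is $\pm1$. Up to sign, they are the Hamiltonian vector fields of $t_l$ and $t_{l-1}$. Their degrees are unbounded, so $\ph$ is not locally finite on $y_1,y_2$.

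Next, we show that a derivation $\xi$ of $V_0$ commuting with $\ph$ is zero. By \eqref{rec}, $V_0$ is spanned by the products $t_S=\prod_{i\in S}t_i$ over finite sets $S\subset\ZZ$. For $l\gg0$,
\begin{equation*}
\deg\ph^lt_S=2^l\sum_{i\in S}2^i\,,\qquad\deg\ph^{-l}t_S=2^{l-1}\sum_{i\in S}2^{-i}\,,
\end{equation*}
and in each formula different sets give different degrees. Expand $\xi t_0$ in the $t_S$. Since $\ph^{\pm l}\xi t_0=\xi t_{\pm l}$ and $\xi$ raises degrees by a bounded amount, every $S$ that occurs has $\sum_{i\in S}2^{\pm i}\le1$. Thus $S\subset\{0\}$, and $\xi t_l=c_1t_l+c_2$ for all $l$, with constants $c_1,c_2$. Applying $\xi$ to \eqref{rec} gives $c_1t_l^2=2t_l(c_1t_l+c_2)$. So $c_1=c_2=0$ and $\xi=0$.

Suppose that $\N$ exists. As $Y$ is injective, Lemma \ref{lmon} and \eqref{equiv} show that $\N$ is a derivation commuting with $\ph$. For $a\in V_0$, the field $\d_\ze Y(a,z)$ is local of order $0$ with $Y(x_i,z)$ and of order $1$ with $Y(y_i,z)$. Hence $\N a$ is killed by $(x_i)_{(n)}$ for $n\ge0$ and by $(y_i)_{(n)}$ for $n\ge1$. By \eqref{bg}, $\N a\in V_0$. Therefore $\N$ restricts to a derivation of $V_0$, which must be zero. Then $Y(x_2,z)$ is independent of $\ze$, so it is fixed by $M^2$. This gives $t_2=t_0$, a contradiction.
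\end{proof}

The next example shows that extended modules cannot be avoided in Theorem \ref{tconv}.

\begin{example}\label{enonloc}
Let $f=(Tx_2)^2$ and $\ph=\ph_f$. The vectors $t_l=\ph^lx_2$ satisfy $t_{l+1}=t_{l-1}+(Tt_l)^2$. By induction, for $l\ge0$ the highest derivative of $x_2$ occurring in $t_l$ is $T^lx_2$. So \eqref{bg} gives $(y_2)_{(l)}(\ph^lx_2)\ne0$ for all $l\ge0$. By Lemma \ref{lker}, every local $\ph$-twisted module is zero. Yet the fields of $W_f$ lie in $\LF(W_f)$, are $\ph$-equivariant, and satisfy the Borcherds identity. Thus the literal analog of \cite[Proposition 5.5]{Ba} fails without local finiteness.
\end{example}

\subsection{$C_2$-cofinite vertex operator algebras}

Let $V=\bigoplus_{n\in\ZZ_+}V_n$ be a vertex operator algebra with conformal vector $\om$; in particular, $\dim V_n<\infty$. Assume that it is \emph{$C_2$-cofinite}, i.e., the span of all $a_{(-2)}b$ has finite codimension. We need two results from \cite[Lemma 2.4 and Theorem 2.5]{M} (see also \cite{Bu}). First, there is a finite set $G\subset V$ of homogeneous vectors such that any $V$-module generated by a vector $w$ is spanned by the vectors
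\begin{equation}\label{span}
b^1_{(n_1)}\cdots b^k_{(n_k)}w\,,\qquad b^i\in G\,,\quad n_1<\dots<n_k\,.
\end{equation}
Second, the Zhu algebra $A(V)$ is finite-dimensional.

\begin{theorem}\label{tlisse}
Let\/ $V$ be as above, and let\/ $\ph$ be any vertex algebra automorphism of\/ $V$, not necessarily fixing\/ $\om$. For every local extended\/ $\ph$-twisted module, $\ph$ is locally finite on\/ $V/\ker Y$.
\end{theorem}
\begin{proof}
The ideal $\ker Y$ is invariant under $L_0=\om_{(1)}$, so $V/\ker Y$ is a graded $V$-module. Fix $a\in V$, and choose $N$ such that $Y(b,z)$ and $Y(a,z)$ are local of order $N$ for all $b\in G$. Let $w$ be a nonzero homogeneous component of the image of $\ph^la$ in $V/\ker Y$, for any $l\in\ZZ$. By Lemma \ref{lker}, $b_{(n)}w=0$ for $b\in G$ and $n\ge N$. Hence only indices less than $N$ occur in the nonzero vectors \eqref{span}.

The operator $b_{(n)}$ lowers weights by at most $n+1$ if $n\ge0$, and does not lower them if $n<0$. As the indices in \eqref{span} are distinct, the lowest weight of the submodule generated by $w$ is at least $\wt w-N(N+1)/2$. On the other hand, the lowest weight space is an $A(V)$-module on which the class of $\om$ acts as $L_0$ \cite{Z}. So the lowest weight is a root of the minimal polynomial of this class. Therefore $\wt w$ is bounded independently of $l$, and the images of the $\ph^la$ span a finite-dimensional space.
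\end{proof}

\begin{example}
Let $V$ be the lattice vertex operator algebra of $\ZZ\la$ with $(\la|\la)=4$, which is simple and $C_2$-cofinite. The derivations $e^{\pm\la}_{(0)}$ raise weights by $1$. They are locally nilpotent, because vectors of lattice degree $k\la$ have weight at least $2k^2$. Let $\ph=\exp(e^\la_{(0)})\exp(e^{-\la}_{(0)})$. By \cite{DMZ}, $\om$ is the sum of the commuting Virasoro vectors $\om^\pm=\frac12\om\pm\frac14(e^\la+e^{-\la})$. Hence the component of lowest weight in $(\ph-1)^n\om^+$ is $2^nT^n\om^+\ne0$, and $\ph$ is not locally finite. By Theorem \ref{tlisse}, every $\ph$-twisted module is zero.
\end{example}

\begin{remark}
Theorem \ref{tlisse} fails without $C_2$-cofiniteness. With the conformal vector that gives all four generators weight $\frac12$, the subalgebra of even charge in the $\be\ga$ system of rank $2$ is a vertex operator algebra. For $f=x_2^3$, it is invariant under $\ph_f$, and $W_f$ is a faithful $\ph_f$-twisted module of it. But $\deg\ph_f^l(x_2^2)=2\cdot3^l$ for $l\ge0$.
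\end{remark}

\subsection{Lattice vertex algebras}

Let $Q$ be a nondegenerate even lattice of finite rank, and let $V_Q$ be its vertex algebra, which is simple. An isometry $\nu$ of $Q$ lifts to an automorphism $\ph$ of $V_Q$ with $\ph e^\la\in\CC^\times e^{\nu\la}$. If $\nu$ has infinite order, then $\ph$ is not locally finite. One might hope that \eqref{bor} applies to the twisted vertex operators constructed for such $\ph$ in \cite{BS}. This is not the case.

\begin{proposition}\label{plat}
If\/ $\nu$ has infinite order, then every extended\/ $\ph$-twisted\/ $V_Q$-module is zero. Equivalently, conditions\/ {\rm(i)--(iv)} of Theorem \ref{tconv} force\/ $W=0$.
\end{proposition}
\begin{proof}
The powers of $\nu$ are distinct integer matrices, so $(\nu^l\la|\mu)$, $l\in\ZZ_+$, is unbounded for some $\la,\mu\in Q$. Changing the sign of $\la$ if necessary, we may assume that it is unbounded above. We use the notation of Lemma \ref{lkey} with $a=e^\la$, $b=e^\mu$ and arbitrary $v,d$. For $c\in\CC$, consider
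\begin{equation*}
f(t)=\sum_\ga F_\ga(c+t,c)\,e^{\ga t}\,.
\end{equation*}
By \eqref{orbit}, for $r\in\ZZ_+$,
\begin{equation*}
\bigl((e^{-t}\d_t)^{(r)}f\bigr)(2\pi\ii l)=\La_{N-1-r}(\ph^la)\big|_{\ze_2=c}\,.
\end{equation*}
We have $(\ph^la)_{(n)}b=0$ for $n\ge-(\nu^l\la|\mu)$. So \eqref{nid} shows that $f$ vanishes at $2\pi\ii l$ to order at least $N+(\nu^l\la|\mu)$. These orders are unbounded, while $f$ satisfies a linear differential equation with constant coefficients. Hence $f=0$. As $c,v,d$ are arbitrary, $Y(a_{(n)}b,z)=0$ for all $n$. For $n=-1-(\la|\mu)$, this gives $e^{\la+\mu}\in\ker Y$. Thus $\ker Y=V_Q$ and $W=0$.
\end{proof}

\end{document}
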